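\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{projdim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\OqG}{\mathcal{O}_q(G)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Mtil}{\widetilde{M}}

\begin{document}

\title[Descent from the big cell]
{Homological properties of quantized coordinate rings by descent from
the big cell}
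\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Goodearl and Zhang that the
generic quantized coordinate ring $\OqG$ of a connected semisimple group
is Auslander-regular, Cohen-Macaulay and catenary. The comultiplication
makes the tensor square of the quantized big cell a faithfully flat
extension of $\OqG$, and the homological properties descend along it.
The proof uses no dualizing complexes, and it applies to every nonzero
complex $q$ that is not a root of unity.
\end{abstract}

\keywords{Quantized coordinate ring, Hopf algebra, big cell, faithful
flatness, Auslander-regular, Cohen-Macaulay, catenary}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An algebraic group is smooth because it is covered by the translates of a
smooth open subset. One would like to explain the good homological
behaviour of quantized coordinate rings in the same way. For a semisimple
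group $G$ the natural open subset is the big cell $\Omega$, whose quantum
analog is easy to understand. Translations are the obstacle: those which
survive quantization come from a maximal torus, and they do not move
$\Omega$. There is, however, a way to cover $G$ without choosing any
points, namely by the multiplication map $\Omega\times\Omega\to G$. The
goal of this paper is to quantize this covering, and to deduce from it
the main theorem of Goodearl and Zhang \cite[Theorem 0.1]{GZ}.

Fix a connected complex semisimple Lie group $G$, with Lie algebra $\fg$,
and let $L$ be the character lattice of a maximal torus. Let
$q\in\CC^\times$ be \emph{generic}, that is, not a root of unity. The
standard quantized coordinate ring $\OqG$ is the $\CC$-subalgebra of
$U_q(\fg)^*$ generated by the matrix coefficients of the simple type
$\mathbf 1$ modules $V(\lambda)$, for dominant $\lambda\in L$
\cite[Definition I.7.5]{BG3}.

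\begin{theorem}\label{thm0.1}
For any such $G$ and any generic $q$, the algebra $\OqG$ is a noetherian,
Auslander-regular, Cohen-Macaulay domain, and
$$\gldim\OqG=\GKdim\OqG=\dim G.$$
Moreover, $\OqG$ is catenary and satisfies Tauvel's height formula.
\end{theorem}

In \cite{GZ} the homological assertions are proved for transcendental $q$,
by showing that the rigid dualizing complex of $\OqG$ is a shifted
invertible bimodule. Lu, Wu and Zhang \cite{LWZ} later obtained the
Auslander-Gorenstein and Cohen-Macaulay conditions for a class of filtered
Hopf algebras that includes all Hopf quotients of $\OqG$. Yakimov
\cite[Theorem 9.4]{Ya} treated arbitrary base fields, by combining
\cite{GZ} with his classification of the maximal ideals. All three proofs
rest on the existence of Auslander rigid dualizing complexes
\cite{VdB,YZ}, as does the proof of catenarity in \cite{GZ}. The
finiteness of the global dimension and the value $\dim G$ then call for a
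further argument, using the big cell. Brown \cite[\S3.2]{Br} remarks that
proofs of these last two points for arbitrary generic $q$ are hard to
locate.

We show that the big cell alone is enough. Three of its properties are
used. We say that an extension $A\subseteq B$ of algebras over a field $k$
satisfies
\begin{enumerate}
\item[(B1)] if $B$ has a unit $c$ and a finite dimensional generating
subspace $W\ni 1$ such that $cW=Wc\subseteq A$.
\item[(B2)] if, for this $W$, the limit
$n:=\lim_{m\to\infty}\log_m\dim W^m$ exists and is finite.
\item[(B3)] if $B\otimes B$ is noetherian, Auslander-regular and
Cohen-Macaulay.
\end{enumerate}

\begin{theorem}\label{thm0.2}
Let $A$ be a Hopf algebra with bijective antipode, and $A\subseteq B$ an
extension satisfying \textup{(B1,B2,B3)}. Assume that the counit extends
to an algebra homomorphism $B\to k$. Then $A$ is noetherian,
Auslander-regular and Cohen-Macaulay, and $\gldim A=\GKdim A=n$.
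\end{theorem}

Although $B$ is flat over $A$, it is usually not faithfully flat. The
point of the proof is that the composite
$$A\xrightarrow{\ \Delta\ }A\otimes A\subseteq B\otimes B$$
\emph{is} faithfully flat (Section \ref{sec1}), and that induction along
it adds exactly $n$ to the GK-dimension of a module (Section \ref{sec2}).
Theorem \ref{thm0.2} then follows from flat base change for $\Ext$
(Section \ref{sec3}). In Sections \ref{sec4} and \ref{sec5} we construct
$B$ for $\OqG$ and check the hypotheses, using textbook facts about
$U_q(\fg)$ and skew polynomial rings. Catenarity follows by the route
that Goodearl and Lenagan \cite{GL} took for $SL_n$, in which the
homological conditions were the missing ingredient for general $G$. As in
\cite{GZ}, this last step quotes the normal separation theorem of Brown
and Goodearl \cite{BG1}. Prime ideals occur nowhere else in the proof.

Several ingredients come from earlier work. The quantized big cell is due
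to De Concini and Lyubashenko \cite{DL} and Joseph
\cite[\S\S9.1, 9.2]{Jos}; we include a construction in order to cover all
$G$ and all generic $q$. Its homological properties are used in
\cite[Section 5]{GZ}. Our argument for finite global dimension is that of
Brown and Goodearl \cite[Proposition 2.7]{BG2}, based on an observation of
Lorenz and Lorenz \cite[\S2.4]{LL}. Faithfully flat descent of the
Auslander condition is a known device (see \cite{Teo}), and powers of
subcoalgebras are also used to compare growth rates by Zhao and Zhou
\cite{ZZ}. What is new, to our knowledge, is the use of $A\to B\otimes B$,
through Propositions \ref{prop1.1} and \ref{prop2.1}.

We do not reprove the Gorenstein results for other Hopf algebras in
\cite[Theorem 0.2]{GZ} and \cite{LWZ}. They suggest the following.

\begin{question}
Does every Hopf quotient of $\OqG$ have an extension to which Theorem
\ref{thm0.2} applies?
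\end{question}

Algebras, dimensions and unadorned tensor products are taken over $k$,
which is $\CC$ in Sections \ref{sec4} and \ref{sec5}. Modules are left
modules unless we say otherwise, and ``noetherian'' refers to both sides.
In a Hopf algebra we write $\Delta(a)=\sum a_1\otimes a_2$, and $S$ and
$\epsilon$ denote the antipode and counit.

\section{Consequences of (B1)}\label{sec1}

In Sections \ref{sec1}--\ref{sec3}, $A$ is a Hopf algebra with bijective
antipode and $A\subseteq B$ satisfies (B1). Note that $c\in A$, since
$1\in W$. Set $D:=B\otimes B$, regard $D$ as an $A$-bimodule through
$\Delta$, and for an $A$-module $M$ set
$$\Mtil:=D\otimes_A M.$$
The opposite algebra of $A$ is a Hopf algebra with the same
comultiplication and with antipode $S^{-1}$, and (B1,B2,B3) pass to
opposite algebras. Hence, whatever we prove for left modules also holds
for right modules. Our aim in this section is the following.

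\begin{proposition}\label{prop1.1}
For every $A$-module $M$, the linear map
$$\iota: A\otimes M\to\Mtil,\qquad
a\otimes v\mapsto (a\otimes 1)\otimes_A v,$$
is injective. Moreover, $D$ is faithfully flat over $A$ on each side.
\end{proposition}

We first record that (B1) makes $B$ a localization of $A$.

\begin{lemma}\label{lem1.2}
Let $R\subseteq T$ be any extension satisfying \textup{(B1)}. Then $T$ is
a flat right $R$-module. If $c$ acts injectively on an $R$-module $N$,
then $N\to T\otimes_R N$ is injective.
\end{lemma}

\begin{proof}
Since $c^mW^m=(cW)^m\subseteq R$, the algebra $T$ is the ascending union
of the free right $R$-modules $c^{-m}R$. So $T$ is flat, and
$T\otimes_RN$ is the direct limit of the spaces
$c^{-m}R\otimes_RN\cong N$. The transition maps are multiplication by $c$,
which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop1.1}}]
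Define linear maps $\gamma,\gamma':A\otimes A\to A\otimes A$ by
$$\gamma(a\otimes b)=(a\otimes1)\Delta(b),\qquad
\gamma'(a\otimes b)=(1\otimes a)\Delta(b).$$
They are bijective, with respective inverses
$$a\otimes b\mapsto\sum aS(b_1)\otimes b_2,\qquad
a\otimes b\mapsto\sum bS^{-1}(a_2)\otimes a_1.$$
Both are right $A$-linear, if $A$ acts on the second factor of the source
and through $\Delta$ on the target. Thus $A\otimes A$ is a free right
$A$-module through $\Delta$, and we obtain two bijections from
$A\otimes M$ to the $(A\otimes A)$-module $N:=(A\otimes A)\otimes_AM$,
namely
$$a\otimes v\mapsto(a\otimes1)\otimes_Av
\qquad\text{and}\qquad
a\otimes v\mapsto(1\otimes a)\otimes_Av.$$
The operator $a\otimes v\mapsto ca\otimes v$ on $A\otimes M$ is injective,
because $c$ is a unit of $B$. The first bijection carries it to the action
of $c\otimes1$ on $N$, and the second carries it to the action of
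$1\otimes c$. Therefore $c\otimes c$ acts injectively on $N$.

The extension $A\otimes A\subseteq D$ satisfies (B1), with $c\otimes c$
and $W\otimes W$. By Lemma \ref{lem1.2}, $N$ embeds in
$D\otimes_{A\otimes A}N=\Mtil$, so $\iota$ is injective. In particular,
$\Mtil\ne0$ if $M\ne0$. By the same lemma, $D$ is right flat over
$A\otimes A$, and hence over $A$. Thus $D$ is faithfully flat on the
right, and by symmetry on the left.
\end{proof}

\section{Consequences of (B2)}\label{sec2}

Recall that if a nonzero module $M$ over an algebra $R$ is generated by a
finite dimensional subspace $M_0$, then
$$\GKdim M=\sup_X\,\limsup_{m\to\infty}\,\log_m\dim X^mM_0,$$
where $X$ runs through the finite dimensional subspaces of $R$ containing
$1$. Any $X$ which generates $R$ attains the supremum.

\begin{proposition}\label{prop2.1}
Assume \textup{(B1,B2)}. Then
$$\GKdim_D\Mtil=n+\GKdim_AM$$
for every nonzero finitely generated $A$-module $M$. Moreover,
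$\GKdim D=2n$ and $\GKdim A=n$.
\end{proposition}

\begin{proof}
Identify $M$ with $\iota(1\otimes M)$, so that $av=\Delta(a)v$ for
$a\in A$ and $v\in M$. Let $M_0$ be a finite dimensional generating
subspace of $M$; it also generates $\Mtil$ over $D$. Let $X$ be any finite
dimensional subcoalgebra of $A$ containing $1$ and $cW$, and choose
$s\ge1$ with $X+S(X)\subseteq W^s$. Each $X^m$ is a subcoalgebra which
contains $c^mW^m$. Set
$$w(m)=\dim W^m,\qquad f(m)=\dim X^mM_0,\qquad
g(m)=\dim\,(W^m\otimes W^m)M_0.$$

The identity $a\otimes b=\sum(aS(b_1)\otimes1)\Delta(b_2)$ shows that
$$(c\otimes c)^m(W^m\otimes W^m)M_0\subseteq(X^m\otimes X^m)M_0
\subseteq(W^{2sm}\otimes1)(X^mM_0).$$
Since $c\otimes c$ is a unit of $D$, we obtain
\begin{equation}\label{E2.1}
g(m)\le w(2sm)f(m).\tag{E2.1}
\end{equation}
In the other direction,
$$\iota(c^mW^m\otimes X^mM_0)\subseteq(X^m\otimes1)\Delta(X^m)M_0
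\subseteq(W^{2sm}\otimes W^{2sm})M_0.$$
Since $\iota$ is injective, we obtain
\begin{equation}\label{E2.2}
w(m)f(m)\le g(2sm).\tag{E2.2}
\end{equation}
By (B2), both $\log_mw(m)$ and $\log_mw(2sm)$ tend to $n$. So
\eqref{E2.1} and \eqref{E2.2} give
$$\GKdim\Mtil=\limsup\log_mg(m)=n+\limsup\log_mf(m).$$
Every finite dimensional subspace of $A$ lies in a finite dimensional
subcoalgebra, so the first assertion follows on taking the supremum over
$X$. Finally, $\dim(W\otimes W)^m=w(m)^2$ gives $\GKdim D=2n$, and then
the case $M=A$ gives $\GKdim A=n$.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}\label{sec3}

Let $R$ be a noetherian algebra. The \emph{grade} of a finitely generated
left or right $R$-module $M$ is
$j_R(M):=\inf\{i\mid\Ext^i_R(M,R)\ne0\}$. The \emph{Auslander condition}
asks that $j_R(N)\ge i$ for all such $M$, all $i$, and all submodules
$N\subseteq\Ext^i_R(M,R)$. If this holds and $\gldim R<\infty$, then $R$
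is \emph{Auslander-regular}. It is \emph{Cohen-Macaulay} if
$j_R(M)+\GKdim M=\GKdim R<\infty$ for all such $M\ne0$.

\begin{proof}[Proof of Theorem \textup{\ref{thm0.2}}]
By Proposition \ref{prop1.1}, a strictly ascending chain of left or right
ideals of $A$ induces such a chain in $D$. Since $D$ is noetherian, so is
$A$.

Let $M$ be a nonzero finitely generated $A$-module. Resolving $M$ by
finitely generated free modules, and using the flatness of $D$ on both
sides, we get isomorphisms of right $D$-modules
$$\Ext^i_A(M,A)\otimes_AD\cong\Ext^i_D(\Mtil,D).$$
Faithful flatness now gives $j_A(M)=j_D(\Mtil)$. Since $D$ is
Cohen-Macaulay, Proposition \ref{prop2.1} yields
$$j_A(M)=2n-\GKdim\Mtil=n-\GKdim M.$$
The same equalities hold for right modules, so $A$ is Cohen-Macaulay. If
$N$ is a submodule of $\Ext^i_A(M,A)$, then $N\otimes_AD$ is a submodule
of $\Ext^i_D(\Mtil,D)$, whence
$$j_A(N)=j_D(N\otimes_AD)\ge i.$$
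Together with its right-hand version, this is the Auslander condition for
$A$.

The extended counit makes $k$ a $D$-module, whose restriction along
$\Delta$ is the trivial $A$-module. A finite projective resolution of $k$
over $D$ is a flat resolution over $A$. Since $A$ is noetherian, it
follows that $d:=\pdim_Ak$ is finite and that $\Ext^d_A(k,A)\ne0$. For an
arbitrary $A$-module $V$, the module $A\otimes V$ with the diagonal action
is free, by means of the bijection
$a\otimes v\mapsto\sum a_1\otimes a_2v$. So tensoring a projective
resolution of $k$ with $V$ gives a projective resolution of $V$, and
$\gldim A=d$. Thus $A$ is Auslander-regular. Finally, the two conditions
proved above give
$$n=j_A(k)\le d\le j_A\bigl(\Ext^d_A(k,A)\bigr)\le n,$$
so $d=n$.
\end{proof}

\section{The big cell}\label{sec4}

From now on $A:=\OqG$ and $U:=U_q(\fg)$, with $q$ generic. Let
$\alpha_1,\dots,\alpha_r$ be the simple roots, $Q\subseteq L$ the root
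lattice, and $Q^+:=\sum\NN\alpha_i$. Let $p$ be the number of positive
roots, so that $\dim G=2p+r$. We follow the conventions of \cite{Jan}. In
particular, $U$ has generators $E_i$, $F_i$, $K_\mu$ $(\mu\in Q)$, with
$K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu$ and
$$\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_{-\alpha_i}+1\otimes F_i,$$
and the $K_\mu$ are grouplike. The subalgebras $U^+$ and $U^-$ generated
by the $E_i$ and the $F_i$ are graded by $Q^+$, where both $E_i$ and $F_i$
are given degree $\alpha_i$. The $K_\mu$ form a basis of a subalgebra
$U^0$, and we set $U^{\le0}:=U^-U^0$ and $U^{\ge0}:=U^0U^+$. By
\cite[4.6]{Jan}, the graded algebras $U^+$, $U^-$ and their opposites are
all isomorphic, and $U$ has an anti-automorphism $\theta$ which fixes each
$K_\mu$ and interchanges $E_i$ and $F_i$.

We use four standard facts, all valid for every generic $q$.
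\begin{enumerate}
\item[(U1)] \cite[4.13, 4.21]{Jan} Multiplication
$U^-\otimes U^0\otimes U^+\to U$ is bijective. Also,
$S(U^-_\beta)=U^-_\beta K_\beta$ for $\beta\in Q^+$, and
$$\Delta(U^-)\subseteq\sum_\beta U^-_\beta\otimes U^-K_{-\beta},\qquad
\Delta(U^+)\subseteq\sum_\gamma K_\gamma U^+\otimes U^+_\gamma.$$
\item[(U2)] \cite[6.12, 6.13, 8.30]{Jan} There is a bilinear pairing
$\langle-,-\rangle:U^{\le0}\times U^{\ge0}\to\CC$ for which
$y\mapsto\langle y,-\rangle$ is an algebra homomorphism to $(U^{\ge0})^*$
and $x\mapsto\langle-,x\rangle$ is an algebra anti-homomorphism to
$(U^{\le0})^*$. It satisfies
$$\langle yK_\mu,xK_\nu\rangle=q^{-(\mu,\nu)}\langle y,x\rangle
\qquad(y\in U^-,\ x\in U^+).$$
On $U^-_\beta\times U^+_\gamma$ it is nondegenerate if $\beta=\gamma$, and
zero otherwise.
\item[(U3)] \cite[5.15, 6.26, 8.30]{Jan} The annihilator in $U^-$ of a
highest weight vector $v_\lambda\in V(\lambda)$ is
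$\sum_iU^-F_i^{(\lambda,\alpha_i^\vee)+1}$. So, for fixed $\beta$, the map
$y\mapsto yv_\lambda$ is injective on $U^-_\beta$ once all the
$(\lambda,\alpha_i)$ are large enough.
\item[(U4)] (\cite[Chapter I.6]{BG3}, \cite[Section 2]{GY}) $U^+$ is an
iterated skew polynomial algebra
$\CC[z_1][z_2;\sigma_2,\delta_2]\cdots[z_p;\sigma_p,\delta_p]$ in which
$\sigma_j(z_i)\in\CC^\times z_i$ for $i<j$. The \emph{root vectors} $z_i$
are homogeneous, and their degrees are the positive roots.
\end{enumerate}

For $\beta\in Q^+$, let $R^\pm_\beta$ be the space of functionals on
$U^\pm$ which vanish in all degrees other than $\beta$, and set
$R^\pm:=\bigoplus_\beta R^\pm_\beta$. We extend $\phi\in R^-$ to
$U^{\le0}$ and $\psi\in R^+$ to $U^{\ge0}$ by the rules
$$\phi(yK_\mu)=\phi(y),\qquad\psi(K_\mu x)=\psi(x)
\qquad(y\in U^-,\ x\in U^+).$$

\begin{lemma}\label{lem4.1}
$R^-$ and $R^+$ are subalgebras of $(U^{\le0})^*$ and $(U^{\ge0})^*$
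respectively, and each is isomorphic to $U^+$ as a graded algebra.
\end{lemma}

\begin{proof}
By (U2), the anti-homomorphism $x\mapsto\langle-,x\rangle$ maps each
$U^+_\beta$ bijectively onto $R^-_\beta$. For $y\in U^-_\beta$ and
$x\in U^+_\gamma$, we have
$$\langle yK_\beta,K_\mu x\rangle
=q^{(\mu,\gamma-\beta)}\langle y,x\rangle=\langle y,x\rangle,$$
because $\langle y,x\rangle=0$ unless $\gamma=\beta$. Since
$S(U^-_\beta)=U^-_\beta K_\beta$, the anti-homomorphism
$y\mapsto\langle S(y),-\rangle$ therefore maps each $U^-_\beta$
bijectively onto $R^+_\beta$.
\end{proof}

The identity element $1$ of $R^\pm$ is the counit. For $\phi\in R^-$,
$\lambda\in L$ and $\psi\in R^+$, define $[\phi,\lambda,\psi]\in U^*$ by
$$[\phi,\lambda,\psi](yK_\mu x):=\phi(y)\,q^{(\lambda,\mu)}\,\psi(x)
\qquad(y\in U^-,\ \mu\in Q,\ x\in U^+),$$
and let $B$ be the span of these functionals. As $q$ is generic, the
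characters $\mu\mapsto q^{(\lambda,\mu)}$ of $Q$ are distinct, hence
linearly independent. So the bracket identifies $B$ with
$R^-\otimes\CC L\otimes R^+$ as a vector space.

\begin{proposition}\label{prop4.2}
\leavevmode
\begin{enumerate}
\item[(a)] $B$ is a subalgebra of $U^*$. For $\phi\in R^-_\beta$ and
$\psi'\in R^+_\gamma$, its product is given by
\begin{equation}\label{E4.1}
[\phi,\lambda,\psi]\,[\phi',\lambda',\psi']
=q^{(\lambda,\gamma)-(\lambda',\beta)}\,
[\phi\phi',\lambda+\lambda',\psi\psi'].\tag{E4.1}
\end{equation}
\item[(b)] $A\subseteq B$.
\item[(c)] Fix $\phi\in R^-$ and $\psi\in R^+$. If $\lambda\in L$ and all
the $(\lambda,\alpha_i)$ are large enough, then $[\phi,\lambda,1]$ and
$[1,\lambda,\psi]$ belong to $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $y\in U^-$ and $x\in U^+$. By (U1), we can write
$$\Delta(y)=\sum y'\otimes y''K_{-\deg y'},\qquad
\Delta(x)=\sum K_{\deg x''}x'\otimes x'',$$
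with homogeneous $y',y''\in U^-$ and $x',x''\in U^+$. Then
$$\Delta(yK_\mu x)=\sum y'K_{\mu+\deg x''}x'\otimes
y''K_{\mu-\deg y'}x''.$$
When the left side of \eqref{E4.1} is evaluated at $yK_\mu x$, only terms
with $\deg y'=\beta$ and $\deg x''=\gamma$ contribute. The value is
therefore
$$q^{(\lambda,\mu+\gamma)+(\lambda',\mu-\beta)}
\Bigl(\sum\phi(y')\phi'(y'')\Bigr)\Bigl(\sum\psi(x')\psi'(x'')\Bigr).$$
The two sums are $(\phi\phi')(y)$ and $(\psi\psi')(x)$, which proves
\eqref{E4.1}. The identity element of $U^*$ is $[1,0,1]$.

(b) Let $V=V(\lambda)$ with $\lambda\in L$ dominant. Choose a basis of
weight vectors $v_i$, with weights $\nu_i\in L$, and let $f_i$ be the dual
basis. For $v\in V$ and $f\in V^*$,
$$f(yK_\mu xv)=\sum_if(yv_i)\,q^{(\nu_i,\mu)}\,f_i(xv).$$
All but finitely many of the $U^\pm_\beta$ annihilate $V$, so the
functionals $y\mapsto f(yv_i)$ and $x\mapsto f_i(xv)$ lie in $R^-$ and
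$R^+$. Hence the matrix coefficient $u\mapsto f(uv)$ lies in $B$.

(c) We may assume that $\phi\in R^-_\beta$. For large $\lambda$, (U3)
provides $f\in V(\lambda)^*$, supported on the weight space of weight
$\lambda-\beta$, such that $f(yv_\lambda)=\phi(y)$ for all $y\in U^-$.
Then $[\phi,\lambda,1]$ is the matrix coefficient
$u\mapsto f(uv_\lambda)$.

When $U$ acts on $V(\lambda)^*$ through $\theta$, the result is a simple
module with the same weights as $V(\lambda)$, hence a copy of
$V(\lambda)$. So composition with $\theta$ preserves the matrix
coefficients of $V(\lambda)$. Since
$[1,\lambda,\psi]=[\psi\circ\theta,\lambda,1]\circ\theta$, the second case
follows from the first.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}\label{sec5}

It remains to check (B1,B2,B3) for the extension $A\subseteq B$ just
constructed. For (B3) we use two well-known permanence results.

\begin{lemma}\label{lem5.1}
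Let $R=\bigoplus_{i\ge0}R_i$ be a connected graded algebra which is
noetherian, Auslander-regular and Cohen-Macaulay. These three properties
pass to
\begin{enumerate}
\item[(a)] $R[z;\sigma,\delta]$, for any graded algebra automorphism
$\sigma$ and any linear $\sigma$-derivation $\delta$
\textup{\cite[Lemma]{LS}};
\item[(b)] $R[t^{-1}]$, for any regular element $t$ such that $tR_i=R_it$
for all $i$ \textup{\cite[Lemma II.9.11(b)]{BG3}}.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop5.2}
The algebra $B$ is a domain, and $A\subseteq B$ satisfies
\textup{(B1,B2,B3)} with $n=\dim G$.
\end{proposition}

\begin{proof}
Set $n:=2p+r=\dim G$ and $t_\lambda:=[1,\lambda,1]$. By \eqref{E4.1}, the
elements $[\phi,0,\psi]$ span a subalgebra isomorphic to $R^-\otimes R^+$,
over which $B$ is free with basis $\{t_\lambda\mid\lambda\in L\}$.
Further, $t_\lambda t_{\lambda'}=t_{\lambda+\lambda'}$ and
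\begin{equation}\label{E5.1}
t_\lambda[\phi,0,\psi]=q^{(\lambda,\beta+\gamma)}[\phi,0,\psi]\,t_\lambda
\qquad(\phi\in R^-_\beta,\ \psi\in R^+_\gamma).\tag{E5.1}
\end{equation}
Using Lemma \ref{lem4.1} and (U4), let $z_1,\dots,z_p$ be the root vectors
of $R^-$ and $z_{p+1},\dots,z_{2p}$ those of $R^+$. Let
$z_{2p+1},\dots,z_n$ be the elements $t_\lambda$ for $\lambda$ in a basis
of $L$. Then the $z_i$ generate an iterated skew polynomial algebra
$$C=\CC[z_1][z_2;\sigma_2,\delta_2]\cdots[z_n;\sigma_n,\delta_n]$$
in which each $\sigma_j$ rescales the preceding variables. It is connected
graded, if each root vector is given the height of its root as degree and
the last $r$ variables are given degree $1$. The element
$t:=z_{2p+1}\cdots z_n$ commutes with each $z_i$ up to a nonzero scalar,
and $B=C[t^{-1}]$. In particular, $B$ is a domain. Let $W$ be the span of
$$1,\ z_1,\ \dots,\ z_{2p},\ z_{2p+1}^{\pm1},\ \dots,\ z_n^{\pm1}.$$

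(B1) Let $c:=t_\nu$, where $\nu\in L$ and all the $(\nu,\alpha_i)$ are
large. (A large multiple of the sum of the positive roots will do.) Then
$c$ is a unit, and $cW=Wc$ by \eqref{E5.1}. Each of the listed elements of
$W$ has the form $[\phi,\lambda,1]$ or $[1,\lambda,\psi]$, with $\phi$ or
$\psi$ homogeneous. Its product with $c$ is a scalar multiple of
$[\phi,\lambda+\nu,1]$ or $[1,\lambda+\nu,\psi]$. So $cW\subseteq A$, by
Proposition \ref{prop4.2}(c).

(B2) The monomials $z_1^{e_1}\cdots z_n^{e_n}$ with
$e\in\NN^{2p}\times\ZZ^r$ form a basis of $B$. Let $B_m$ be the span of
those with $\sum|e_i|\le m$, so that $\log_m\dim B_m\to n$. Clearly
$B_m\subseteq W^m$. By \eqref{E4.1}, $B$ is graded by $\NN\times L$, where
$[\phi,\lambda,\psi]$ has degree $(\hgt(\beta+\gamma),\lambda)$ for
$\phi\in R^-_\beta$ and $\psi\in R^+_\gamma$. Comparing degrees gives
$W^m\subseteq B_{hm}$, where $h$ is the largest height of a root. Hence
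$\log_m\dim W^m\to n$.

(B3) The algebra $C\otimes C$ is again a connected graded iterated skew
polynomial algebra in homogeneous variables, with automorphisms that
rescale the variables. Apply Lemma \ref{lem5.1}(a) $2n$ times to reach
$C\otimes C$, and then apply Lemma \ref{lem5.1}(b) to reach
$B\otimes B=(C\otimes C)[(t\otimes t)^{-1}]$.
\end{proof}

An algebra $R$ is \emph{catenary} if any two saturated chains of prime
ideals with the same endpoints have equal length. \emph{Tauvel's height
formula} is the equality $\height\pp+\GKdim R/\pp=\GKdim R$ for all primes
$\pp$. One calls $\Spec R$ \emph{normally separated} if, whenever
$\pp\subsetneq\qq$ are primes, $\qq/\pp$ contains a nonzero normal element
of $R/\pp$. The last step uses two results from 1996, the first of which
is an abstract form of an argument of Gabber.

\begin{theorem}\label{thm5.3}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 1.6]{GL}} Let $R$ be a finitely
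generated, prime, noetherian, Cohen-Macaulay algebra of finite
GK-dimension, which has finite injective dimension on each side and
satisfies the Auslander condition. If $\Spec R$ is normally separated,
then $R$ is catenary and satisfies Tauvel's height formula.
\item[(b)] \textup{(\cite{BG1}; \cite[Theorem II.9.19]{BG3})} For generic
$q$, the space $\Spec\OqG$ is normally separated.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \textup{\ref{thm0.1}}]
The Hopf algebra $A=\OqG$ has bijective antipode, because composition with
$S^{\pm1}$ takes matrix coefficients of $V(\lambda)$ to matrix
coefficients of its dual $V(-w_0\lambda)$, where $w_0$ is the longest
element of the Weyl group. Evaluation at $1\in U$ is an algebra
homomorphism $B\to\CC$ extending the counit of $A$. By Proposition
\ref{prop5.2} and Theorem \ref{thm0.2}, $A$ is a noetherian,
Auslander-regular, Cohen-Macaulay domain with $\gldim A=\GKdim A=\dim G$.

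The algebra $A$ is finitely generated, since the dominant weights in $L$
form a finitely generated monoid and $V(\lambda+\lambda')$ is a
subquotient of $V(\lambda)\otimes V(\lambda')$. Theorem \ref{thm5.3} now
gives catenarity and the height formula.
\end{proof}

\begin{thebibliography}{LWZ}

\bibitem[Br]{Br} K.A. Brown, \emph{Report on AS-Gorenstein Hopf algebras},
preprint (2026), arXiv:2605.00774.

\bibitem[BG1]{BG1} K.A. Brown and K.R. Goodearl, \emph{Prime spectra of
quantum semisimple groups}, Trans. Amer. Math. Soc. \textbf{348} (1996),
2465--2502.

\bibitem[BG2]{BG2} K.A. Brown and K.R. Goodearl, \emph{Homological aspects
of noetherian PI Hopf algebras and irreducible modules of maximal
dimension}, J. Algebra \textbf{198} (1997), 240--265.

\bibitem[BG3]{BG3} K.A. Brown and K.R. Goodearl, \emph{Lectures on
Algebraic Quantum Groups}, Birkh\"auser, Basel, 2002.

\bibitem[DL]{DL} C. De Concini and V. Lyubashenko, \emph{Quantum function
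algebra at roots of $1$}, Adv. Math. \textbf{108} (1994), 205--262.

\bibitem[GY]{GY} J. Geiger and M. Yakimov, \emph{Quantum Schubert cells
via representation theory and ring theory}, Michigan Math. J. \textbf{63}
(2014), 125--157.

\bibitem[GL]{GL} K.R. Goodearl and T.H. Lenagan, \emph{Catenarity in
quantum algebras}, J. Pure Appl. Algebra \textbf{111} (1996), 123--142.

\bibitem[GZ]{GZ} K.R. Goodearl and J.J. Zhang, \emph{Homological
properties of quantized coordinate rings of semisimple groups}, Proc.
London Math. Soc. (3) \textbf{94} (2007), 647--671; arXiv:math/0510420.

\bibitem[Jan]{Jan} J.C. Jantzen, \emph{Lectures on Quantum Groups}, Grad.
Stud. Math. 6, Amer. Math. Soc., Providence, 1996.

\bibitem[Jos]{Jos} A. Joseph, \emph{Quantum Groups and Their Primitive
Ideals}, Springer, Berlin, 1995.

\bibitem[LS]{LS} T. Levasseur and J.T. Stafford, \emph{The quantum
coordinate ring of the special linear group}, J. Pure Appl. Algebra
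\textbf{86} (1993), 181--186.

\bibitem[LL]{LL} M.E. Lorenz and M. Lorenz, \emph{On crossed products of
Hopf algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 33--38.

\bibitem[LWZ]{LWZ} D.-M. Lu, Q.-S. Wu and J.J. Zhang, \emph{Hopf algebras
with rigid dualizing complexes}, Israel J. Math. \textbf{169} (2009),
89--108.

\bibitem[Teo]{Teo} K.-M. Teo, \emph{Homological properties of Sklyanin
algebras}, Comm. Algebra \textbf{24} (1996), 3027--3035.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Existence theorems for
dualizing complexes over non-commutative graded and filtered rings},
J. Algebra \textbf{195} (1997), 662--679.

\bibitem[Ya]{Ya} M. Yakimov, \emph{On the spectra of quantum groups}, Mem.
Amer. Math. Soc. \textbf{229} (2014), no. 1078.

\bibitem[YZ]{YZ} A. Yekutieli and J.J. Zhang, \emph{Rings with Auslander
dualizing complexes}, J. Algebra \textbf{213} (1999), 1--51.

\bibitem[ZZ]{ZZ} W. Zhao and J. Zhou, \emph{GK-homogeneity and minimal
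prime factors of noetherian Hopf algebras}, preprint (2026),
arXiv:2612.02956.

\end{thebibliography}

\end{document}
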